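\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage{hyperref}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}
\newtheorem{result}[theo]{Result}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
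\numberwithin{equation}{section}

\begin{document}

\title[Ferromagnetism in magic angle graphene]{A short proof of Hartree-Fock ferromagnetism \\ in magic angle graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker, Lin and Stubbs proved that, under two non-degeneracy conditions on the form factor, the flat-band interacting Hamiltonian of chiral twisted graphene has exactly two translation invariant Hartree-Fock ground states, the ferromagnetic Slater determinants. We give a short proof of their theorem, for any number of flat bands, that does not use the Hartree-Fock energy functional. We compare the space of occupied orbitals with its image under the sublattice symmetry. A trace shows that the two spaces intersect, so that some occupied orbital lives on a single sublattice, and this orbital generates all the others. We also verify the non-degeneracy conditions without special functions, for twisted bilayer graphene at magic angles of any multiplicity and for the equal twist trilayer with four flat bands.
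\end{abstract}

\maketitle

\section{Introduction}

At a magic angle, the chiral limit \cite{TKV} of the Bistritzer-MacDonald model \cite{BM} of twisted bilayer graphene (TBG) has exactly flat bands. Projecting the Coulomb repulsion onto these bands gives the flat-band interacting (FBI) Hamiltonian. It was found in the physics literature \cite{KV,Bultinck,Lian} that Hamiltonians of this kind are sums of squares and that ferromagnetic Slater determinants are among their exact ground states. Without spin and valley there are two such determinants, each filling the flat bands of one sublattice.

Becker, Lin and Stubbs \cite{BLS} gave conditions under which there are no other translation invariant Hartree-Fock ground states. Their theorem allows any number of layers and of flat bands. Its proof writes the energy as a Hartree term plus a Fock term, parametrizes the density matrix by a cosine-sine decomposition, expands the Fock term in the resulting angles, and determines these angles by induction.

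Later work streamlined and extended this analysis. Stubbs, Becker and Lin \cite{SBL} used a matrix identity to rewrite the Hartree-Fock energy in terms of traces and commutators, and studied the commutator equations as a system of Sylvester equations. For TBG with two flat bands, Stubbs, Ragone, MacDonald and Lin \cite{SRML} found all many-body ground states using Jacobi-$\theta$ functions. The shortest earlier argument we know is that of Stubbs and Zworski \cite[Theorem 1]{SZ}, which treats two flat bands in a model with continuous momenta. It combines the matrix identity of \cite{SBL} with the Chern numbers of the bands.

In this paper we prove the general theorem of \cite{BLS} directly from the definition of the model. The proof uses only dimension counting and the fact that a block off-diagonal matrix has trace zero. No result of the papers above is used in it.

\subsection{Notation}

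We mostly keep the notation of \cite{BLS}, whose sections we cite as numbered in the arXiv version. Operators on Fock space carry a hat. For a matrix $A$, we write $\overline{A}$ for its entrywise conjugate and $A^\dag$ for its adjoint. Inner products are conjugate linear in the first argument. There are $2M$ flat bands, indexed by $\mc{N}=\{\pm1,\ldots,\pm M\}$, and momenta lie on a finite grid $\mc{K}$. The flat-band Bloch functions span the single particle space
\[
E=\bigoplus_{\vk\in\mc{K}}E_{\vk}=E^+\oplus E^-,
\]
which we split either by momentum or by sublattice. For a subspace $W\subseteq E$, the normalized Slater determinant that fills $W$ is denoted by $\ket{W}$. States that differ by a phase are identified. The ferromagnetic Slater determinants are $\ket{\Psi_\pm}:=\ket{E^\pm}$.

\subsection{Main results}

Our purpose is to give a new proof of the following theorem from \cite{BLS}.

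\begin{result}[Informal version of Theorem \ref{thm:main}]\label{res:main}
If the form factor satisfies two non-degeneracy conditions at one momentum, then $\ket{\Psi_\pm}$ are the only translation invariant Slater determinants that are ground states of the FBI Hamiltonian.
\end{result}

The idea is to look for a single occupied orbital instead of solving for the density matrix. Suppose that $\ket{W}$ has zero energy. Then $W$ is invariant under the projected density operators, and so is its mirror image $\mc{Z}W$ under the sublattice symmetry $\mc{Z}$. If the two spaces were complementary at some momentum, then $\mc{Z}$ times the form factor would be block off-diagonal there, and hence traceless. The first condition rules this out. Therefore $W$ meets $\mc{Z}W$, and so contains an orbital supported on one sublattice. By the second condition and the fineness of the grid, the density operators generate all of $E^+$ or $E^-$ from this orbital.

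The verification of the two conditions, carried out in \cite[Section 8]{BLS} with Jacobi-$\theta$ and Weierstrass-$\wp$ functions, can be shortened as well. This part is not needed for Result \ref{res:main}.

\begin{result}[Informal version of Corollary \ref{corr:appl}]\label{res:appl}
For TBG with any number of flat bands, and for equal twist trilayer graphene with four flat bands (eTTG-4), both conditions hold at every momentum $\vk$ that is not equivalent to $-\vk$.
\end{result}

\subsection{Discussion and open questions}

The new ingredient is the comparison of $W$ with $\mc{Z}W$ in Step 1 of Section \ref{sec:proof}. Together with Step 2, it takes the place of the cosine-sine decomposition, the trigonometric expansion and the induction of \cite{BLS}, and of the Sylvester equations of \cite{SBL}. It does not require Schur's lemma or any description of the matrices that commute with the form factor. Its closest precedent is the observation in \cite{SZ} that an occupied line bundle which never meets either sublattice bundle would be isomorphic to both, contradicting their Chern numbers. Our argument takes place at one momentum and works for every $M$.

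The three preliminary statements are known, and we include a proof of a few lines for each. Lemma \ref{lem:slater} is the subspace form of the trace and commutator conditions of \cite[Section 3.2]{SBL}. We read it off from the textbook action of a one-body operator on a determinant, which avoids Wick's theorem and the matrix identity. Proposition \ref{prop:gs} is proved in \cite{BLS}, following \cite{Bultinck,Lian}, by a choice of gauge and a sum rule. We compose two symmetries into one that acts pointwise in space, a device used with two valleys in \cite{Bultinck}. Lemma \ref{lem:transport} is a form of \cite[Lemma 7.1]{BLS}, and its use to deduce uniform filling comes from \cite{SBL}.

Our proof uses translation invariance to restrict $W$ to one momentum. It does not address which further conditions on a general FBI Hamiltonian would give the many-body uniqueness established for TBG in \cite{SRML}.

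\subsection{Organization}

\begin{itemize}
\item Sections \ref{sec:fbi} and \ref{sec:symm} set up the model and its symmetries.
\item Section \ref{sec:properties} describes the Slater determinants of zero energy and shows that $\ket{\Psi_\pm}$ are among them.
\item Section \ref{sec:statement} states the main theorem, and Section \ref{sec:proof} proves it.
\item Section \ref{sec:appl} checks its conditions for TBG and eTTG-4.
\end{itemize}

\section{The Flat-Band Interacting Hamiltonian}\label{sec:fbi}

\subsection{Notational Setup}

Let $\Gamma=\ZZ\vv_1+\ZZ\vv_2$ be the moir\'e lattice, with unit cell $\Omega=\RR^2/\Gamma$. Its dual lattice is $\Gamma^*=\ZZ\vg_1+\ZZ\vg_2$, where $\vv_i\cdot\vg_j=2\pi\delta_{ij}$. A wavefunction of the $N$-layer system has values $\psi(\vr)\in\CC^{2N}$, with components $\psi(\vr;\sigma,j)$ labeled by the sublattice $\sigma\in\{\pm1\}$ and the layer $j\in\{1,\ldots,N\}$. It has momentum $\vk$ if $\psi(\vr+\va)=e^{i\vk\cdot\va}\psi(\vr)$ for all $\va\in\Gamma$.

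From the setting of \cite[Section 2.2]{BLS} we need only the following.

\begin{assumption}\label{ass:h}
The single particle Hamiltonian $H$ is $\Gamma$-periodic and has $2M>0$ flat bands at zero energy. That is, for each $\vk\in\RR^2$ there is a $2M$-dimensional space $E_\vk$ of solutions of $H\psi=0$ with momentum $\vk$. For a dense set of $\vk$ it contains all such solutions, and the orthogonal projector $\Pi(\vk)$ of $L^2(\Omega;\CC^{2N})$ onto $e^{-i\vk\cdot\vr}E_\vk$ is continuous in $\vk$.
\end{assumption}

Thus, as in \cite{BLS}, $E_\vk$ is defined by continuity where other bands cross the flat ones. It depends only on $\vk$ modulo $\Gamma^*$. The momentum grid is
\[
\mc{K}:=\Big\{\frac{i}{n_1}\vg_1+\frac{j}{n_2}\vg_2 : i,j\in\ZZ,\ 0\le i<n_1,\ 0\le j<n_2\Big\},\qquad N_\vk:=n_1n_2 .
\]

\begin{assumption}\label{ass:grid}
Any two points of $\mc{K}$ are joined by a chain $\vk_1,\ldots,\vk_L$ in $\mc{K}$ with $\|\Pi(\vk_{i+1})-\Pi(\vk_i)\|<1$ for $1\le i<L$.
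\end{assumption}

\subsection{The FBI Hamiltonian}

Choose a basis $\{\psi_{n\vk}\}_{n\in\mc{N}}$ of each $E_\vk$ that is orthonormal over a unit cell, and let $\hat f^\dag_{n\vk},\hat f_{n\vk}$ be the corresponding fermionic creation and annihilation operators. All three are $\Gamma^*$-periodic in $\vk$. From now on $\vq$ ranges over the lattice $\mc{K}+\Gamma^*$. The \emph{form factor} is the matrix
\begin{equation}\label{eq:form}
[\Lambda_\vk(\vq)]_{mn}:=\int_\Omega e^{-i\vq\cdot\vr}\langle\psi_{m\vk}(\vr),\psi_{n(\vk+\vq)}(\vr)\rangle\ud\vr .
\end{equation}
By Parseval's identity this agrees with the definition by Fourier coefficients in \cite{BLS}.

\begin{defi}
Given a radial function $\hat V>0$, the FBI Hamiltonian is
\begin{align*}
\hat H_{FBI}&:=\frac{1}{N_\vk|\Omega|}\sum_{\vq}\hat V(\vq)\,\hat\rho(\vq)\hat\rho(-\vq),\\
\hat\rho(\vq)&:=\sum_{\vk\in\mc{K}}\sum_{m,n\in\mc{N}}[\Lambda_\vk(\vq)]_{mn}\Big(\hat f^\dag_{m\vk}\hat f_{n(\vk+\vq)}-\frac12\delta_{mn}\delta_{\vq\in\Gamma^*}\Big).
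\end{align*}
\end{defi}

We will use this definition in a basis-free form. The spaces $E_\vk$, $\vk\in\mc{K}$, are mutually orthogonal spaces of functions on the torus $\TT:=\RR^2/(n_1\ZZ\vv_1+n_2\ZZ\vv_2)$, which we equip with the measure $\mathrm{d}\vr/N_\vk$. Let $E$ be their sum and $\Pi_E$ the orthogonal projector onto $E$. Define the \emph{projected density operators}
\[
T(\vq):E\to E,\qquad T(\vq)\psi:=\Pi_E\big(e^{-i\vq\cdot\vr}\psi\big).
\]
By \eqref{eq:form}, $T(\vq)$ maps $E_{\vk+\vq}$ to $E_\vk$ with matrix $\Lambda_\vk(\vq)$. Hence $\hat\rho(\vq)$ is the second quantization of $T(\vq)$ minus half its trace. In any orthonormal basis $\{e_a\}$ of $E$, with creation operators $\hat c_a^\dag$, this reads
\begin{equation}\label{eq:rho}
\hat\rho(\vq)=\sum_{a,b}\langle e_a,T(\vq)e_b\rangle\,\hat c_a^\dag\hat c_b-\frac12\tr T(\vq).
\end{equation}
Since $T(-\vq)=T(\vq)^\dag$, we have $\hat\rho(-\vq)=\hat\rho(\vq)^\dag$, and the energy of a state is
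\begin{equation}\label{eq:energy}
\braket{\Psi|\hat H_{FBI}|\Psi}=\frac{1}{N_\vk|\Omega|}\sum_\vq\hat V(\vq)\,\big\|\hat\rho(\vq)\ket{\Psi}\big\|^2\ \ge 0 .
\end{equation}
We only ever ask whether this sum vanishes, so its convergence plays no role.

\section{Symmetries}\label{sec:symm}

The sublattice, layer and composite symmetries are
\begin{align*}
\mc{Z}\psi(\vr;\sigma,j)&:=\sigma\,\psi(\vr;\sigma,j),\\
\mc{L}\psi(\vr;\sigma,j)&:=(-1)^j\,\psi(-\vr;\sigma,N+1-j),\\
\mc{Q}\psi(\vr;\sigma,j)&:=\overline{\psi(-\vr;-\sigma,j)}.
\end{align*}
The operator $\mc{L}$ is unitary and commutes with $\mc{Z}$, while $\mc{Q}$ is antiunitary and anticommutes with $\mc{Z}$.

\begin{assumption}\label{ass:symm}
We have $H\mc{Q}=\mc{Q}H$, $H\mc{Z}=-\mc{Z}H$ and $H\mc{L}=-\mc{L}H$.
\end{assumption}

\begin{rem}
The formula displayed for $\mc{L}$ in \cite[Section 4]{BLS} has $(-\sigma,N-j)$ in place of $(\sigma,N+1-j)$. We regard this as a misprint. The relation $[\mc{Z},\mc{L}]=0$ and the gauge fixing in that section both have $\mc{L}$ preserve the sublattice, and with the sublattices exchanged $\mc{L}$ would not anticommute with the TBG Hamiltonian.
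\end{rem}

All three symmetries preserve the equation $H\psi=0$. Momentum is preserved by $\mc{Z}$ and $\mc{Q}$ and reversed by $\mc{L}$. Therefore $\mc{Z}E_\vk=\mc{Q}E_\vk=E_\vk$ and $\mc{L}E_\vk=E_{-\vk}$ on a dense set of $\vk$, and by continuity for all $\vk$. Writing $E^\pm_\vk$ and $E^\pm$ for the $\pm1$ eigenspaces of $\mc{Z}$ in $E_\vk$ and $E$, we get
\begin{equation}\label{eq:symm}
\mc{Q}E_\vk^\pm=E_\vk^\mp,\qquad \mc{L}E_\vk^\pm=E_{-\vk}^\pm,\qquad \dim E_\vk^\pm=M .
\end{equation}
Moreover, $\mc{Z}$ commutes with $\Pi_E$ and with multiplication by $e^{-i\vq\cdot\vr}$, so
\begin{equation}\label{eq:commute}
\mc{Z}\,T(\vq)=T(\vq)\,\mc{Z}.
\end{equation}

To state the theorem in matrix form, let $\{\psi_{n\vk}\}_{n>0}$ be any orthonormal basis of $E_\vk^+$ and put $\psi_{(-n)\vk}:=\mc{Q}\psi_{n\vk}$. The substitution $\vr\mapsto-\vr$ in \eqref{eq:form} then gives
\begin{equation}\label{eq:block}
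\Lambda_\vk(\vq)=\begin{bmatrix}A_\vk(\vq)&0\\0&\overline{A_\vk(\vq)}\end{bmatrix},
\end{equation}
where $A_\vk(\vq)$ is the $M\times M$ block with $m,n>0$.

\section{Properties of the Flat-Band Interacting Hamiltonian}\label{sec:properties}

\subsection{Slater Determinants of Zero Energy}

\begin{lemm}\label{lem:slater}
A Slater determinant $\ket{W}$ has zero energy if and only if, for all $\vq$,
\[
T(\vq)W\subseteq W\qquad\text{and}\qquad \tr\big(T(\vq)|_W\big)=\frac12\tr T(\vq).
\]
\end{lemm}

\begin{proof}
Choose the basis in \eqref{eq:rho} so that $e_1,\ldots,e_d$ span $W$. Then
\[
\hat\rho(\vq)\ket{W}=\Big(\sum_{b\le d}\langle e_b,T(\vq)e_b\rangle-\frac12\tr T(\vq)\Big)\ket{W}+\sum_{b\le d<a}\langle e_a,T(\vq)e_b\rangle\,\hat c_a^\dag\hat c_b\ket{W}.
\]
The vectors $\ket{W}$ and $\hat c_a^\dag\hat c_b\ket{W}$, $b\le d<a$, are orthonormal. So by \eqref{eq:energy} the energy is zero exactly when all these coefficients vanish for every $\vq$.
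\end{proof}

\subsection{The Ferromagnetic Ground States}

\begin{prop}\label{prop:gs}
Under Assumptions \ref{ass:h} and \ref{ass:symm}, the states $\ket{\Psi_\pm}$ have zero energy, and are therefore many-body ground states.
\end{prop}

\begin{proof}
By \eqref{eq:commute}, $T(\vq)$ preserves $E^+$ and $E^-$. By \eqref{eq:symm}, $\mc{Q}\mc{L}$ takes an orthonormal basis of $E^+$ to one of $E^-$. The two inversions of $\vr$ cancel, so $|\mc{Q}\mc{L}\psi(\vr)|=|\psi(\vr)|$ pointwise. Since
\[
\langle\psi,T(\vq)\psi\rangle=\frac1{N_\vk}\int_\TT e^{-i\vq\cdot\vr}|\psi(\vr)|^2\ud\vr,
\]
the operator $T(\vq)$ has the same trace on $E^+$ as on $E^-$. Now apply Lemma \ref{lem:slater}.
\end{proof}

\section{The Hartree-Fock Ground States}\label{sec:statement}

The one-body reduced density matrix of $\ket{W}$ is the orthogonal projector onto $W$. The state is \emph{translation invariant} if this projector is diagonal in momentum, that is, if
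\[
W=\bigoplus_{\vk\in\mc{K}}W_\vk,\qquad W_\vk:=W\cap E_\vk .
\]
It is \emph{uniformly half-filled} if, in addition, $\dim W_\vk=M$ for all $\vk$. The Hartree-Fock problem of \cite{BLS} is to minimize the energy over the set $\mc{S}$ of Slater determinants with both properties. Clearly $\ket{\Psi_\pm}\in\mc{S}$. The following statement contains the main theorem of \cite[Section 6.1]{BLS}.

\begin{theo}[Main theorem]\label{thm:main}
Let Assumptions \ref{ass:h}, \ref{ass:grid} and \ref{ass:symm} hold, and suppose that some $\vk\in\mc{K}$ satisfies the following two conditions.
\begin{enumerate}
\item There is $\vG\in\Gamma^*$ with $\Im\tr A_\vk(\vG)\neq0$.
\item For every orthogonal projector $P\ne0,I$ on $\CC^M$, there is $\vG'\in\Gamma^*$ with
\[
(I-P)A_\vk(\vG')P\neq0 .
\]
\end{enumerate}
Then $\ket{\Psi_+}$ and $\ket{\Psi_-}$ have zero energy, and every other translation invariant Slater determinant has positive energy. In particular, $\ket{\Psi_\pm}$ are the only minimizers of the energy in $\mc{S}$.
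\end{theo}

A change of orthonormal basis in $E_\vk^+$ conjugates all the $A_\vk(\vG)$ by the same unitary matrix. The conditions are thus the same in our basis as in the gauge fixed in \cite{BLS}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Assumption \ref{ass:grid} enters only through the following lemma.

\begin{lemm}\label{lem:transport}
For any $\vk',\vk''\in\mc{K}$, some product $R$ of operators $T(\vq)$ maps $E_{\vk'}$ bijectively onto $E_{\vk''}$.
\end{lemm}

\begin{proof}
By composing along a chain, we may assume that $\|\Pi(\vk')-\Pi(\vk'')\|<1$. The operator $T(\vk'-\vk'')$ sends $e^{i\vk'\cdot\vr}u\in E_{\vk'}$ to $e^{i\vk''\cdot\vr}\Pi(\vk'')u\in E_{\vk''}$. If the image is zero, then $u=(\Pi(\vk')-\Pi(\vk''))u$, which forces $u=0$. Both spaces have dimension $2M$, so the map is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:gs}, $\ket{\Psi_\pm}$ have zero energy. Let $\ket{W}$ be any translation invariant Slater determinant of zero energy. By Lemma \ref{lem:slater}, every $T(\vq)$ preserves $W$, and the trace condition for $T(\mathbf{0})=I$ gives $\dim W=MN_\vk$. By Lemma \ref{lem:transport}, each summand $W_{\vk'}$ of $W$ injects into every other one, so they all have dimension $M$.

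\smallskip
\noindent\emph{Step 1: Some occupied orbital lives on one sublattice.}
Take $\vk$ and $\vG$ as in condition (1), and suppose that $W_\vk\cap\mc{Z}W_\vk=\{0\}$. Counting dimensions, we get a direct sum $E_\vk=W_\vk\oplus\mc{Z}W_\vk$, not necessarily orthogonal. By \eqref{eq:commute}, $T(\vG)$ preserves both summands, whereas $\mc{Z}$ exchanges them. Thus $\mc{Z}T(\vG)$ is block off-diagonal on $E_\vk$, and \eqref{eq:block} gives
\[
0=\tr\big(\mc{Z}T(\vG)|_{E_\vk}\big)=\tr A_\vk(\vG)-\tr\overline{A_\vk(\vG)}=2i\Im\tr A_\vk(\vG).
\]
This contradicts condition (1). Hence $W_\vk\cap\mc{Z}W_\vk$ is nonzero. Being $\mc{Z}$-invariant, it contains an eigenvector of $\mc{Z}$, so $W\cap E_\vk^\eta\neq\{0\}$ for some sign $\eta$.

\smallskip
\noindent\emph{Step 2: That sublattice is filled at $\vk$.}
Condition (2) says that the matrices $A_\vk(\vG')$, $\vG'\in\Gamma^*$, have no common invariant subspace other than $\{0\}$ and $\CC^M$. The same then holds for their complex conjugates. By \eqref{eq:block}, one of these two families represents the operators $T(\vG')$ on $E_\vk^\eta$. Since $W\cap E_\vk^\eta$ is invariant and nonzero, we conclude that $E_\vk^\eta\subseteq W$.

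\smallskip
\noindent\emph{Step 3: It is filled at every momentum.}
Given $\vk'\in\mc{K}$, take $R:E_\vk\to E_{\vk'}$ from Lemma \ref{lem:transport}. It commutes with $\mc{Z}$ and preserves $W$, so $E_{\vk'}^\eta=RE_\vk^\eta\subseteq W$. Thus $E^\eta\subseteq W$. The dimensions agree, so $W=E^\eta$ and $\ket{W}=\ket{\Psi_\eta}$.
\end{proof}

\begin{rem}
The two conditions may hold at different points of $\mc{K}$. Indeed, the maps $R$ carry the orbital found in Step 1 to a nonzero element of $W\cap E^\eta_{\vk'}$ for every $\vk'$, so Step 2 can be performed wherever condition (2) holds.
\end{rem}

\section{Applications of Theorem \ref{thm:main} to TBG and eTTG}\label{sec:appl}

With $z=x_1+ix_2$, and with blocks corresponding to the sublattices, the chiral models have the form
\begin{equation}\label{eq:chiral}
H=\begin{bmatrix}0&D^\dag\\D&0\end{bmatrix},\qquad D=-2i\partial_{\bar z}+\mc{U}(\vr),
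\end{equation}
where $\mc{U}$ is a $\Gamma$-periodic $N\times N$ matrix. We take $\mc{U}$ to be real analytic, as it is in the examples of \cite{BLS}. We identify the elements of $E^+$ with $\CC^N$-valued solutions of $D\psi=0$. These are real analytic because $D$ is elliptic.

\subsection{A Criterion in Real Space}

\begin{prop}\label{prop:parallel}
Let $H$ be as in \eqref{eq:chiral} and satisfy Assumptions \ref{ass:h} and \ref{ass:symm}. Suppose that for all $\psi,\psi'\in E^+$ and all $\vr$, the vectors $\psi(\vr)$ and $\psi'(\vr)$ are linearly dependent. Then condition (2) of Theorem \ref{thm:main} holds at every $\vk\in\mc{K}$, and condition (1) holds if and only if $2\vk\notin\Gamma^*$.
\end{prop}

\begin{proof}
List the basis $\{\psi_{n\vk}:n>0,\ \vk\in\mc{K}\}$ of $E^+$ as $\phi_1,\ldots,\phi_d$. We first show, by the classical polarization argument, that the $d^2$ functions
\[
p_{ab}(\vr):=\langle\phi_a(\vr),\phi_b(\vr)\rangle
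\]
are linearly independent. On a disc with center $z_0$ on which $\phi_1$ has no zero, write $\phi_a=h_a\phi_1$. The equations $D\phi_a=D\phi_1=0$ show that $h_a$ is holomorphic. The $h_a$ are linearly independent because the $\phi_a$ are independent and analytic. Hence the vectors of derivatives $(h_a^{(s)}(z_0))_{a=1}^d$, $s\ge0$, span $\CC^d$. A relation $\sum c_{ab}p_{ab}=0$ gives $\sum c_{ab}\overline{h_a}h_b=0$ on the disc. Applying $\partial_{\bar z}^s\partial_z^t$ at $z_0$, we find
\[
\sum_{a,b}c_{ab}\,\overline{h_a^{(s)}(z_0)}\,h_b^{(t)}(z_0)=0\qquad\text{for all }s,t\ge0,
\]
so all $c_{ab}$ vanish.

By \eqref{eq:form}, the entries of $A_\vk(\vG)$ are the Fourier coefficients of $M^2$ of these functions, each of them $\Gamma$-periodic. By independence, no nonzero linear functional annihilates all the $A_\vk(\vG)$. These matrices therefore span $\CC^{M\times M}$, which implies condition (2).

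The numbers $\tr A_\vk(\vG)$ are the Fourier coefficients of the real function $\varrho_\vk(\vr):=\sum_{n>0}|\psi_{n\vk}(\vr)|^2$, which does not depend on the orthonormal basis of $E_\vk^+$. They are all real exactly when $\varrho_\vk$ is even. Since $\mc{L}E_\vk^+=E_{-\vk}^+$, we have $\varrho_\vk(-\vr)=\varrho_{-\vk}(\vr)$. So condition (1) fails exactly when $\varrho_\vk=\varrho_{-\vk}$. This equality is automatic if $2\vk\in\Gamma^*$. Otherwise it would be a nontrivial linear relation among the $p_{aa}$.
\end{proof}

\subsection{Application to TBG and eTTG-4}

Both models are reviewed in \cite[Section 3]{BLS}. For TBG,
\[
D=\begin{bmatrix}-2i\partial_{\bar z}&\alpha U(\vr)\\ \alpha U(-\vr)&-2i\partial_{\bar z}\end{bmatrix},
\]
where $e^{i\vq_1\cdot\vr}U(\vr)$ is $\Gamma$-periodic for a fixed vector $\vq_1$ with $3\vq_1\in\Gamma^*$. We conjugate by $\diag(e^{i\vq_1\cdot\vr},e^{-i\vq_1\cdot\vr})$ on each sublattice. This leaves $\mc{Z}$, $\mc{L}$ and $\mc{Q}$ unchanged and brings $H$ to the form \eqref{eq:chiral} with $\tr\mc{U}=0$. For the trilayer we use $\diag(e^{2i\vq_1\cdot\vr},1,e^{-2i\vq_1\cdot\vr})$ instead. The flat bands of eTTG-4 are those constructed by Popov and Tarnopolsky \cite{PT} (see also \cite[Section 8.4]{BLS}): for almost every $\vk$, the space $E_\vk^+$ is spanned by products
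\[
v\times w:=\big(v_1w_1,\ 2^{-1/2}(v_1w_2+v_2w_1),\ v_2w_2\big)
\]
of flat-band Bloch functions $v,w\in\ker D$ of TBG.

\begin{corr}\label{corr:appl}
Let $U$ be real analytic, and let $H$ describe either TBG at a magic angle of any multiplicity or eTTG-4, with flat bands as in Assumption \ref{ass:h}. Then conditions (1) and (2) hold at every $\vk\in\mc{K}$ with $2\vk\notin\Gamma^*$. Consequently, the conclusion of Theorem \ref{thm:main} holds on every grid that satisfies Assumption \ref{ass:grid} and $\max(n_1,n_2)\ge3$.
\end{corr}

\begin{proof}
Both models have the symmetries of Assumption \ref{ass:symm}, so it suffices to check the pointwise dependence required in Proposition \ref{prop:parallel}. For TBG we use the familiar Wronskian argument (compare \cite{TKV,BEWZ}). Let $\psi\in E_\vk^+$ and $\psi'\in E_{\vk'}^+$, with $\vk,\vk'\in\RR^2$. Since $\tr\mc{U}=0$, the bounded function $\det[\psi,\psi']$ is entire, hence constant. It has momentum $\vk+\vk'$, so it vanishes when $\vk+\vk'\notin\Gamma^*$. By continuity of $\Pi(\vk')$, it vanishes for all $\vk'$. By bilinearity, it vanishes for all $\psi,\psi'\in E^+$.

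At each $\vr$, the values of these TBG functions thus lie on one line $\CC\chi\subseteq\CC^2$. The values of all products $v\times w$ then lie on the line $\CC(\chi\times\chi)$. So for eTTG-4 the $2\times2$ minors of $[\psi,\psi']$ vanish for almost all momenta, and again by continuity and bilinearity for all $\psi,\psi'\in E^+$.

Finally, if $n_i\ge3$, then $\vk=\vg_i/n_i$ lies in $\mc{K}$ and $2\vk\notin\Gamma^*$.
\end{proof}

\begin{rem}
For TBG with two flat bands, condition (1) is stated in \cite[Section 8.2]{BLS} for all $\vk\notin\Gamma^*$. Proposition \ref{prop:parallel} shows that the three nonzero classes with $2\vk\in\Gamma^*$ must be excluded as well.
\end{rem}

\end{document}
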